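\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\title{Locality of the quasi-stationary distribution and Eyring--Kramers exit rates at fixed temperature in arbitrarily large systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a finite-range potential for $N$ particles on a lattice, and let $\Omega\subset\R^N$ be a box in which $f$ has a single well. The interaction may be strong, and $\Omega$ may contain saddle points of any index. We study the quasi-stationary distribution in $\Omega$ of the dynamics
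$$dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dW_t$$
for all $h\le h_0$ and all $N$, with $h_0$ independent of $N$. We show that this distribution is local. The probability of an event involving a few particles, however rare, is determined up to a factor $1+O(h^\infty)$ by the potential within distance $h^{-K}$. The conditioned process reaches this value by time $h^{-K}$, from every initial point. We deduce that the rate of each nondegenerate exit channel is given by the Eyring--Kramers formula, with relative error $O(h^{1/2}|\ln h|^6)$ uniformly in $N$. In particular the formula holds when $N\to\infty$ at fixed temperature, where the principal eigenvalue is of order $N$. The proof rests on a regularity theory for the stochastic control problem that describes the conditioned process.

\noindent\textbf{AMS classification}: 60J60, 35P15, 82C31, 93E20.
\end{abstract}

\section{Setting and results}

\subsection{Quasi-stationary distribution and purpose of this work}

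Let $\Lambda$ be a set of $N$ sites and let $f:\R^\Lambda\to\R$ be smooth. The overdamped Langevin dynamics at temperature $h>0$ is
\begin{equation}\label{sde}
dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dW_t ,
\end{equation}
where $W$ is a Brownian motion in $\R^\Lambda$. Its generator is $\cL=\frac h2\Delta-\nabla f\cdot\nabla$. Let $\Omega$ be a bounded open box, $\tau$ the exit time from $\Omega$, and $(\lambda_h,u_h)$ the principal Dirichlet eigenpair of $-\cL$ in $\Omega$. The quasi-stationary distribution $\nu_h$ is the probability measure proportional to $u_he^{-2f/h}dx$. For $x\in\Omega$ and every Borel set $E$,
\begin{equation}\label{yaglom}
\P_x(X_t\in E\mid\tau>t)\longrightarrow\nu_h(E)\qquad(t\to\infty).
\end{equation}
Under $\P_{\nu_h}$, the time $\tau$ is exponential with parameter $\lambda_h$ and independent of $X_\tau$, see \cite{LLLP}. Exit through $\Gamma\subset\pa\Omega$ therefore occurs at the rate
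$$k_h(\Gamma)=\lambda_h\,\P_{\nu_h}(X_\tau\in\Gamma).$$
Kinetic Monte Carlo and temperature accelerated dynamics replace these rates by the Eyring--Kramers formula. Justifying this replacement is a central aim of the quasi-stationary approach to metastability \cite{Lel}.

The existing justifications let $h\to0$ with $N$ fixed. In molecular dynamics $h$ is fixed and $N$ is very large, and two difficulties appear. First, the thermal energy is of order $Nh$ and exceeds every barrier, so the usual Laplace estimates are not uniform. Second, the number of exit channels is proportional to $N$. For large $N$ the eigenvalue $\lambda_h$ is not small, and \eqref{yaglom} conditions on an event whose probability is exponentially small in $Nt$.

Such a conditioning can be very unstable. Le Peutrec and Nectoux \cite{LN} showed that, for a double well, an arbitrarily small change of $f$ can move almost all the mass of $\nu_h$ into one well when $h\to0$. We prove that for a single well the effect of the conditioning remains local, whatever the size of the system. We then derive the Eyring--Kramers rates uniformly in $N$.

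\subsection{Connections with the existing literature}

For fixed $N$, sharp asymptotics of small eigenvalues go back to \cite{BEGK,HKN}, and to \cite{HN} for Dirichlet conditions. The rates $k_h(\Gamma)$ were computed in \cite{DLLN} for generalized saddle points on $\pa\Omega$ and in \cite{LLN} for true saddle points. These two papers are the closest to Theorem~\ref{th2} below. Like \cite{LN}, they work with the spectral subspace of the small eigenvalues, and their constants depend on the dimension.

Eyring--Kramers laws that are uniform in the dimension, or hold in infinite dimension, are known for stochastic partial differential equations on a bounded domain and their discretizations \cite{BBM,DL,BD}. There the number of relevant saddle points stays bounded. Weakly coupled bistable chains are studied for fixed $N$ in \cite{BFG}. For discrete spins, \cite{BHS} treats nucleation in volumes that grow as the temperature decreases, as long as nucleation remains rare. Braun, Duong and Ortner \cite{BDO} prove that the harmonic rate of a crystalline defect converges as $N\to\infty$. They leave open the validity of the harmonic approximation in this limit. We know of no earlier result on $\nu_h$, or on the individual rates $k_h(\Gamma)$, when $N\to\infty$ at fixed $h$ with an extensive number of exits.

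Several ideas used below come from elsewhere. The representation of conditioned diffusions by optimal controls is classical \cite{Fol,BoDu}, and it has been applied to infinite-volume fields in \cite{BG}. The hole-filling iteration is Widman's \cite{Wid}. Weighted energies are a standard tool for extended gradient systems \cite{GS}. The strict saddle condition and the two-trajectory argument of Lemma~\ref{linger} are adapted from nonconvex optimization \cite{Jin}. Laplace asymptotics in large dimension for convex potentials were developed by Sj\"ostrand and Helffer, see \cite{Hel}. Our use of the Pr\'ekopa--Leindler inequality follows \cite{BL}.

\subsection{Lattice potentials}

We write $|\cdot|$ for the Euclidean norm and $|\cdot|_\infty$ for the sup norm. The numbers $n$, $c_0$ and $C_0$ are fixed.

\begin{itemize}
\item[] \textbf{[H-Lat]}: The set $\Lambda$ carries a distance $d$ whose closed balls $B(j,r)$ have at most $C_0(1+r)^n$ points. One has $f=\sum_{j\in\Lambda}f_j$, where $f_j$ is smooth, depends only on the $x_k$ with $k\in B(j,1)$, and has its derivatives of orders $1$ to $4$ bounded by $C_0$. The box is $\Omega=\prod_j(-a_j,b_j)$ with $c_0\le a_j,b_j\le C_0$.
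\end{itemize}
This covers finite-range many-body interactions on subsets of $\mathbb Z^n$ and on tori. Vector-valued particles are described by several nearby sites. Only the values of $f$ near $\overline\Omega$ matter. No translation invariance is assumed. We place the bottom of the well at the origin.

\begin{itemize}
\item[] \textbf{[H-Well]}: (a) One has $f(0)=0$ and $f(x)\ge c_0|x|^2$ on $\overline\Omega$.

(b) For every $\delta>0$ there are $R(\delta),c(\delta)>0$ with the following property. If $x\in\overline\Omega$ and $|x_j|\ge\delta$, then either $|\pa_kf(x)|\ge c(\delta)$ for some $k\in B(j,R(\delta))$, or the submatrix of $\Hess f(x)$ indexed by $B(j,R(\delta))$ has an eigenvalue at most $-c(\delta)$.
\end{itemize}
Condition (b) is a uniform way of saying that every equilibrium other than $0$ is linearly unstable. These equilibria may be degenerate and of any index.

The last assumption concerns one face $\Gamma=\{x\in\pa\Omega: x_j=b_j\}$. Faces $\{x_j=-a_j\}$ are treated by changing the sign of $x_j$. Let $\Gamma'$ be the union of the other closed faces.

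\begin{itemize}
\item[] \textbf{[H-Face]}: There is $z\in\overline\Omega$ with $z_j\ge c_0$ such that
\begin{align}
f(x)&\ge f(z)+c_0|x-z|^2&&\text{for }x\in\overline\Omega,\ x_j=z_j,\label{face1}\\
f(x)&\ge f(z)+c_0&&\text{for }x\in\Gamma',\ x_j\ge z_j.\label{face2}
\end{align}
Moreover one of the following holds.

\textbf{(B)} $z\in\Gamma$ and $\pa_jf(z)\ge c_0$. The solution of $\dot\gamma=-\nabla f(\gamma)$ with $\gamma(0)=z$ satisfies $\dist_\infty(\gamma(t),\Omega^c)\ge c_0\min(t,1)$ and $|\gamma(t)|_\infty\le C_0e^{-c_0t}$ for $t\ge0$.

\textbf{(S)} $z_j\le b_j-c_0$, $\nabla f(z)=0$, and $\Hess f(z)$ has an eigenvalue $-\mu\le-c_0$. Let $\xi$ be the unit eigenvector with $\xi_j>0$. Let $\gamma^\pm$ be the two branches of the unstable manifold, parametrized by $\gamma^\pm(t)-z\sim\pm e^{\mu t}\xi$ as $t\to-\infty$. Then $\dist_\infty(\gamma^-(t),\Omega^c)\ge c_0$ and $|\gamma^-(t)|_\infty\le C_0e^{-c_0t}$ for all $t$, and $\gamma^+_j(t)\ge b_j+c_0$ for some $t\le C_0$.
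\end{itemize}
In case (B), $z$ is a generalized saddle point as in \cite{HN,DLLN,LN}, and it is attracted by the well. In case (S), $z$ is a saddle point of index one joining the well to the exterior. The corresponding Eyring--Kramers rate is
\begin{equation}\label{EK}
\kappa_h(\Gamma)=e^{-\frac2hf(z)}\times
\begin{cases}
\dfrac{\pa_jf(z)}{\sqrt{\pi h}}\sqrt{\dfrac{\det\Hess f(0)}{\det\Hess f|_\Gamma(z)}}&\text{in case (B)},\\[4mm]
\dfrac{\mu}{2\pi}\sqrt{\dfrac{\det\Hess f(0)}{|\det\Hess f(z)|}}&\text{in case (S)}.
\end{cases}
\end{equation}
From now on, a \emph{constant} depends only on $n,c_0,C_0$ and the functions $R(\cdot),c(\cdot)$. It never depends on $N$.

\medskip\noindent
\textbf{Examples.} These are not used in the proofs, and we only indicate the verifications. In both, $\Lambda$ is a discrete torus.

1. \emph{Anharmonic crystals.} Let $f=\sum_jV(x_j)+\sum_{j\sim k}\Phi(x_j-x_k)$ and $\Omega=(-1,1)^\Lambda$. Here $V$ and $\Phi$ are even, vanish at $0$, and satisfy $V''\ge c>0$ and $\Phi''\ge0$. The interaction $\Phi$ may be arbitrarily strong. Convexity gives \textbf{[H-Well]}, and the maximum principle shows that every face is of type (B).

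2. \emph{The focusing $\phi^4$ lattice.} Let $f=\frac12\langle x,Ax\rangle-\frac14\sum_jx_j^4$ with $A=1-J\Delta$, and let $\Omega=(-\frac65,\frac65)^\Lambda$. For every $J\ge0$, condition (a) is clear. For a cutoff $\chi$ and $y=\chi x$,
$$\langle y,\Hess f(x)y\rangle=-2\langle y,Ay\rangle+3\sum_k\chi_k^2x_k\pa_kf(x)+3J\sum_{k\sim l}(\chi_k-\chi_l)^2x_kx_l .$$
A slowly decaying truncated exponential $\chi$ then gives (b), again for every $J$. At $J=0$ every face is of type (S), and this persists for small $J$ independent of $N$.

\subsection{Results}

For $\Lambda'\subset\Lambda$ we identify $\R^{\Lambda'}$ with the configurations that vanish outside $\Lambda'$. We denote by $\P^{\Lambda'}_x$ the law of the dynamics \eqref{sde} for the restriction of $f$ to $\R^{\Lambda'}$. For this subsystem, $\tau$ is the exit time from $\Omega'=\Omega\cap\R^{\Lambda'}$.

\medskip\noindent{\bf Locality of the quasi-stationary distribution}

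\begin{theorem}\label{th1}
Assume \textbf{[H-Lat]} and \textbf{[H-Well]}, and set $K=n+8$. There are constants $h_0>0$ and $C_m$, $m\in\mathbb N$, such that the following holds for all $h\le h_0$ and all $m$. Let $S\subset\Lambda$, and let $E$ be a Borel set that depends only on $(x_k)_{k\in S}$, with $\nu_h(E)>0$. Let $\Lambda'\subset\Lambda$ contain every site within distance $h^{-K}$ of $S$. Then, for all $x\in\Omega'$ and $t\ge h^{-K}$,
\begin{equation}\label{local}
\left|\ln\frac{\P^{\Lambda'}_x(X_t\in E\mid\tau>t)}{\nu_h(E)}\right|\le C_m|S|\,h^m .
\end{equation}
Moreover $\nu_h(|x_j|\ge h^{1/9})\le C_mh^m$ for every $j\in\Lambda$.
\end{theorem}

With $\Lambda'=\Lambda$, this says that the conditioned process relaxes locally in a time polynomial in $1/h$, uniformly in $N$ and in the initial point. Letting $t\to\infty$, it says that the potential far from $S$ has almost no influence on $\nu_h(E)$. The error is relative, and no lower bound on $\nu_h(E)$ is required. This is what gives access to exit rates. Condition (b) cannot be dropped: in the double wells of \cite{LN}, the conditioned process remembers its initial well for an exponentially long time.

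\medskip\noindent{\bf Exit rates}

\begin{theorem}\label{th2}
Assume \textbf{[H-Lat]} and \textbf{[H-Well]}. There are constants $h_0,C>0$ such that, for all $h\le h_0$ and every face $\Gamma$ satisfying \textbf{[H-Face]},
\begin{equation}\label{rates}
\left|\frac{k_h(\Gamma)}{\kappa_h(\Gamma)}-1\right|\le C\,h^{1/2}|\ln h|^6 .
\end{equation}
In addition, for every $\ve>0$ there is $h_\ve>0$, independent of $N$, such that every face satisfies $k_h(\Gamma)\le e^{-\frac2h(\min_\Gamma f-\ve)}$ for $h\le h_\ve$.
\end{theorem}

The process almost surely does not exit through the intersection of two faces. So, if all the faces satisfy \textbf{[H-Face]}, then up to factors $1+O(h^{1/2}|\ln h|^6)$, uniformly in $N$,
$$\lambda_h\simeq\sum_{\Gamma}\kappa_h(\Gamma),\qquad \P_{\nu_h}(X_\tau\in\Gamma)\simeq\frac{\kappa_h(\Gamma)}{\sum_{\Gamma''}\kappa_h(\Gamma'')} .$$
This is the kinetic Monte Carlo model of the exit event. It is accurate also for channels that are exponentially less likely than the dominant ones.

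\begin{remark}
Theorem~\ref{th1} determines the local marginals of $\nu_h$ up to $O(h^\infty)$. We do not prove that they converge as $N\to\infty$, nor that the spectral gap above $\lambda_h$ is bounded below uniformly in $N$. Condition (a) excludes crystals with acoustic modes.
\end{remark}

\section{Proof of the main results}

The conditioned process solves an optimal control problem. Section~\ref{s2} shows that a process which uses little control near a point of space-time is close to $0$ at that point. Section~\ref{s3} deduces that the optimal control is locally negligible. Pieces of two optimal processes can then be exchanged at almost no cost, which gives Theorem~\ref{th1}. This reduces Theorem~\ref{th2} to a system of size polynomial in $1/h$, treated in Sections~\ref{s4} and~\ref{s5}.

\subsection{Preliminaries}

We set $L=|\ln h|$ and take $h$ small. The letters $c,C$ denote positive constants. A quantity is $O(h^\infty)$ if it is at most $C_mh^m$ for every $m$.

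The derivative $\pa_kf$ depends only on the sites of $B(k,2)$, and $\|\Hess f(x)-\Hess f(y)\|\le C|x-y|_\infty$. By (a), $\nabla f(0)=0$ and $H_0:=\Hess f(0)\ge2c_0$. We fix a small constant $\eta<c_0/2$ such that $\Hess f\ge c_0$ on $\{|x|_\infty\le\eta\}$.

For a weight $w_k=e^{-\alpha d(j,k)}$ we write $\|y\|_w^2=\sum_kw_ky_k^2$. We use three standard facts. In the first two, $H$ is symmetric and $|H_{kl}|\le Ce^{-cd(k,l)}$.
\begin{itemize}
\item[(F1)] If $H\ge c$ and $\alpha$ is small, then $\sum_kw_ky_k(Hy)_k\ge\frac c2\|y\|_w^2$. Indeed $\|w^{1/2}Hw^{-1/2}-H\|\le C\alpha$.
\item[(F2)] (Combes--Thomas \cite{CT}) If $\zeta$ is at distance at least $c$ from the spectrum of $H$, then $|(H-\zeta)^{-1}_{kl}|\le C'e^{-c'd(k,l)}$. Thus the resolvent is bounded for $|\cdot|_\infty$. If the spectrum avoids $(-c,c)$, Cauchy's formula shows that $e^{-tH}$ decays exponentially for $|\cdot|_\infty$ on the positive spectral subspace.
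\item[(F3)] If the entries of $H(t)$ are bounded and vanish for $d(k,l)>2$, the propagator of $\dot y=-H(t)y$ satisfies $|U(t,s)_{kl}|\le e^{C(t-s)-d(k,l)}$.
\end{itemize}

Let $\varphi\ge0$ be a smooth even convex function on $(-\eta,\eta)$, equal to $0$ on $[-\frac\eta2,\frac\eta2]$ and to $(\eta-|t|)^{-1}$ near $\pm\eta$. For a function $F$ on $\R^{\Lambda'}$, define on the cube $(-\eta,\eta)^{\Lambda'}$ the probability measure
$$m_F(dx)=Z_F^{-1}e^{-\frac2h(F(x)+\sum_k\varphi(x_k))}\,dx .$$

\begin{lemma}\label{convex}
Let $F$ be the sum of a potential as in \textbf{[H-Lat]} and a quadratic form with exponentially decaying entries. Assume that $\nabla F(0)=0$ and that $\Hess F\ge c$ on the cube. Then
\begin{gather*}
m_F(|x_k|\ge t\sqrt h)\le Ce^{-c't^2},\qquad m_F(\varphi'(x_k)^2)\le Ce^{-c'/h},\\
m_F(x_kx_l)=\tfrac h2(\Hess F(0))^{-1}_{kl}+O(h^{3/2}).
\end{gather*}
\end{lemma}

\begin{proof}
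Integration by parts gives $m_F\big(g\,(\pa_kF+\varphi'(x_k))\big)=\frac h2m_F(\pa_kg)$.

Take $g=w_kx_k$ and sum over $k$. We have $x_k\varphi'(x_k)\ge0$, and (F1) applies to $\int_0^1\Hess F(ux)\,du$. Hence $m_F(x_j^2)\le Ch$ for every $j$. The first bound follows from Gaussian concentration for strongly log-concave measures \cite{BL}.

Next take $g=\varphi'(x_k)$. Since $\varphi''\le C(1+\varphi'^2)$, we get $m_F(\varphi'(x_k)^2)\le Cm_F(|x_k|\ge\eta/2)$.

Finally, $g=x_l$ gives $\Hess F(0)\,m_F(xx^{T})=\frac h2I+O(h^{3/2})$ entry by entry. We conclude by (F2).
\end{proof}

\subsection{Controlled processes}\label{s2}

A \emph{controlled process} is a continuous adapted process with values in $\overline\Omega$ which satisfies
\begin{equation}\label{ctrl}
dX_k=(-\pa_kf(X)+v_k)\,dt+\sqrt h\,dW_k
\end{equation}
on a specified set of sites and times, with $v$ adapted and square integrable. Nothing is assumed about the other sites.

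The law of $\omega=W+h^{-1/2}\int v$ has relative entropy at most $\frac1{2h}\E\int|v|^2$ with respect to the Wiener measure $\mathsf W$, see \cite{Fol,BoDu}. By the entropy inequality, every measurable set $\mathcal N$ of paths satisfies
\begin{equation}\label{entropy}
\P(\omega\in\mathcal N)\le\frac1{2h}\,\E\int|v|^2+2\,\mathsf W(\mathcal N).
\end{equation}
The same holds conditionally on the past.

We first show that few noises keep the system near an unstable configuration. Fix $\delta>0$. For $x\in\overline\Omega$ and $k\in\Lambda$, let $\mathcal N(x,k)$ be the set of paths $\omega:[0,L^2]\to\R^{B(k,L^6)}$ for which there is a continuous path $X$ with
\begin{align*}
&X_l(s)=x_l-\int_0^s\pa_lf(X)+\sqrt h\,\omega_l(s)&&\text{for }l\in B(k,L^6),\\
&\sup_s|X_l(s)-x_l|\le L^{-3}&&\text{for }l\in B(k,L^6+2).
\end{align*}
This is the projection of a Borel set, so it is universally measurable.

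\begin{lemma}\label{linger}
If the submatrix of $\Hess f(x)$ on $B(k,R(\delta))$ has an eigenvalue at most $-c(\delta)$, then $\mathsf W(\mathcal N(x,k))=O(h^\infty)$.
\end{lemma}

\begin{proof}
Let $-\mu(r)$ be the lowest eigenvalue of the submatrix on $B(k,r)$. The function $\mu$ is nondecreasing, and $c\le\mu(r)\le C$ for $r\ge R(\delta)$. By the pigeonhole principle there is $r\in[R(\delta),L^6-L^3]$ with $\mu(r+L^3)-\mu(r)\le CL^{-3}$. Let $e$ be a unit eigenvector for $-\mu(r)$, extended by zero. Let $H$ be the submatrix on $B'=B(k,r+L^3)$.

Suppose that $\omega$ and $\omega+\sigma\min(s,1)e$ both lie in $\mathcal N(x,k)$. On $B'$, the difference $Y$ of the corresponding paths solves
$$\dot Y=-H(s)Y+\sqrt h\,\sigma\mathbf 1_{[0,1]}(s)\,e+\rho(s),\qquad Y(0)=0 .$$
Here $\|H(s)-H\|\le CL^{-3}$. The term $\rho$ has bounded entries and is supported at distance at least $L^3-2$ from the support of $e$.

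Let $U$ be the propagator and $u=L^2-s$. Jensen's inequality and Duhamel's formula give
$$\langle e,U(L^2,s)e\rangle\ge e^{\mu(r)u}-e^{\mu(r+L^3)u}\big(e^{C/L}-1\big)\ge\tfrac12e^{\mu(r)u}.$$
By (F3), the contribution of $\rho$ to $\langle e,Y(L^2)\rangle$ is at most $1$. Also $|\langle e,Y(L^2)\rangle|\le L^C$. Hence $\sqrt h\,|\sigma|\le L^Ce^{-cL^2}$, that is $\sigma=O(h^\infty)$.

Under $\mathsf W$, the variable $\langle e,\omega(1)\rangle$ is a standard Gaussian, independent of $\omega-\langle e,\omega(1)\rangle\min(s,1)e$. The result follows from Fubini's theorem.
\end{proof}

\begin{proposition}\label{erode}
There is a constant $q$ with the following property. If a controlled process satisfies \eqref{ctrl} on $B(j,L^q)\times[t-L^q,t]$, then
$$\P\big(|X_j(t)|\ge h^{1/9}\big)\le h^{-1}\,\E\int_{t-L^q}^t\sum_{k\in B(j,L^q)}|v_k|^2+O(h^\infty).$$
\end{proposition}

\begin{proof}
\emph{Step 1: a weighted energy.} Let $p\ge7$ be a constant chosen below. Set $w_k=e^{-d(j,k)/L^p}$, $\mathcal B=B(j,L^{p+2})$ and $X^\circ=X\mathbf 1_{\mathcal B}$. The sites within distance $2L^6$ of $\mathcal B^c$ have total weight $O(h^\infty)$. Define
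$$\mathcal E(y)=\sum_kw_k\,\mathsf e_k(y),\qquad \mathsf e_k(y)=f_k(y)-f_k(0)-\nabla f_k(0)\cdot y .$$
Since $\sum_k\mathsf e_k=f$, we have
\begin{equation}\label{gradE}
\pa_l\mathcal E(y)=w_l\big(\pa_lf(y)+\epsilon_l\big),\qquad\|\epsilon\|_w\le CL^{-p}\|y\|_w .
\end{equation}
The sum of the $\mathsf e_k(y)$ over $B(j,r)$ differs from $f(y\mathbf 1_{B(j,r)})$ by at most $C\sum_{|d(j,l)-r|\le2}y_l^2$. We integrate this against $L^{-p}e^{-r/L^p}dr$ and use (a). This gives
\begin{equation}\label{coer}
c\|y\|_w^2\le\mathcal E(y)\le C\|y\|_w^2\qquad(y\in\overline\Omega).
\end{equation}
By (F1), $\|H_0y\|_w\ge c\|y\|_w$. Moreover $|\pa_lf(y)-(H_0y)_l|\le C\sum_{k\in B(l,2)}y_k^2$. So we can fix a small constant $\delta$ such that
\begin{equation}\label{loja}
\|y\|_w^2\le C\|\nabla f(y)\|_w^2+C\sum_kw_k\mathbf 1_{|y_k|\ge\delta}\qquad(y\in\overline\Omega).
\end{equation}

\emph{Step 2: regular intervals.} On an interval $I=[s_0,s_0+L^2]$, put $\omega(s)=W(s)-W(s_0)+h^{-1/2}\int_{s_0}^sv$ on the sites of $B(j,2L^{p+2})$. We call $I$ \emph{regular} if two conditions hold:
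\begin{itemize}
\item $|\omega_k|\le L^2$ on $I$ for all $k\in\mathcal B$;
\item $\omega\notin\mathcal N(X(s_0),k)$ for all $k\in\mathcal B$ such that $(X(s_0),k)$ satisfies the assumption of Lemma~\ref{linger}.
\end{itemize}
By Lemma~\ref{linger} and \eqref{entropy},
\begin{equation}\label{irreg}
\P(I\text{ is not regular})\le\frac1{2h}\,\E\int_I\sum_{k\in B(j,2L^{p+2})}|v_k|^2+O(h^\infty).
\end{equation}

\emph{Step 3: decay on a regular interval.} Let $x=X^\circ(s_0)$ and $Z=X^\circ-\sqrt h\,\omega\mathbf 1_{\mathcal B}$. Then $\dot Z=-\nabla f(Z)+r$ with $\|r\|_w^2\le h^{2/3}$. Set
$$D=\int_I\|\nabla f(Z)\|_w^2,\qquad M=\sum_kw_k\sup_I|Z_k-x_k|^2 .$$
The Cauchy--Schwarz inequality gives $M\le2L^2D+2L^4h^{2/3}$. Also $\|\nabla f(x)\|_w^2\le C(D+M)$.

Let $k$ be at distance more than $2L^6$ from $\mathcal B^c$, with $|x_k|\ge\delta$. By (b) and regularity, one of two things happens. Either $|\pa_lf(x)|\ge c(\delta)$ for some $l\in B(k,R(\delta))$, or some $Z_l$ with $l\in B(k,L^6+2)$ moves by at least $\frac12L^{-3}$ during $I$. The weights are comparable on these balls. So \eqref{loja} yields
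\begin{equation}\label{diss}
\|x\|_w^2\le L^{p_0}(D+h^{2/3}),
\end{equation}
where $p_0$ does not depend on $p$. On the other hand, \eqref{gradE} gives
$$\mathcal E(Z(s_0+L^2))\le\mathcal E(x)-\tfrac12D+CL^{2-2p}(\|x\|_w^2+M)+CL^2h^{2/3}.$$
We now fix $p$ so large that, by \eqref{diss}, the right-hand side is at most $\mathcal E(x)-\frac14D+h^{1/2}$. Using \eqref{diss} again, together with \eqref{coer}, we obtain
$$\mathcal E(X^\circ(s_0+L^2))\le(1-cL^{-p_0})\,\mathcal E(X^\circ(s_0))+h^{1/3}.$$

\emph{Step 4.} Consider $\lceil L^{p_0+2}\rceil$ consecutive intervals ending at $t$. At the start, $\mathcal E\le L^C$. If all the intervals are regular, then $\mathcal E(X^\circ(t))\le h^{1/4}$, and $|X_j(t)|<h^{1/9}$ by \eqref{coer}. Summing \eqref{irreg} over the intervals concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}\label{s3}

\noindent{\bf The control problem}

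\noindent
We shift time so that the final time is $0$. A \emph{problem} is given by $\Lambda'\subset\Lambda$, $x\in\Omega'$, $t>0$, and a set $E$ depending only on the sites of $S$. A process is \emph{admissible} for this problem if it starts from $x$ at time $-t$, stays in $\Omega'$, satisfies \eqref{ctrl} on $\Lambda'\times[-t,0]$, and ends in $E$ almost surely. Its law is carried by the event $\{\tau>t,\ X_t\in E\}$ of the uncontrolled dynamics. The entropy bound therefore gives
\begin{equation}\label{var}
\tfrac12\,\E\int_{-t}^0\sum_{k\in\Lambda'}|v_k|^2\ \ge\ \mathcal C(E):=-h\ln\P_x^{\Lambda'}(\tau>t,\ X_t\in E).
\end{equation}
Equality holds for the conditioned process \cite{Fol}, whose control at time $s$ is $h\nabla\ln\P^{\Lambda'}_\cdot(\tau>|s|,X_{|s|}\in E)$. This control is smooth on $\Omega'\times[-t,0)$, so the optimal process is a strong solution. We may thus drive all the optimal processes by the same Brownian motion.

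With this Brownian motion we also define a \emph{reference process} $\tilde X$. It is the stationary solution of \eqref{ctrl} on $\Lambda$ with control $\tilde v_k=-\varphi'(\tilde X_k)$. It has law $m_f$ and stays in $(-\eta,\eta)^\Lambda$. By Lemma~\ref{convex}, $\E|\tilde v_k|^2=O(h^\infty)$.

A \emph{cell} $a=(k,i)\in\Lambda\times\mathbb N$ stands for the site $k$ during $[-i-1,-i]$. The distance between two cells is $\max(d(k,k'),|i-i'|)$, and $\cQ(a,\rho)$ denotes a ball of cells. For an optimal process $X$, set $Y=X-\tilde X$ and
$$e(a)=\E\int_{-i-1}^{-i}|v_k|^2,\qquad y(a)=\E\int_{-i-1}^{-i}|Y_k|^2 .$$
We extend $e$ and $y$ additively to sets of cells.

Let $\mathsf w=h^{-n-7}$. A cell $a$ is \emph{free} if every $(k,i)\in\cQ(a,\mathsf w)$ satisfies $k\in\Lambda'$ and $i+1\le t$, and none of them belongs to $S\times\{0\}$.

We shall splice processes as follows. Let $X^1,X^2$ satisfy \eqref{ctrl} with controls $v^1,v^2$, and let $\chi_k(s)\in[0,1]$ be deterministic and Lipschitz. Each coordinate of $X'=\chi X^2+(1-\chi)X^1$ stays in its interval, by convexity. The control of $X'$ is
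\begin{equation}\label{splice}
\begin{aligned}
v'_k={}&\chi_kv_k^2+(1-\chi_k)v_k^1+\dot\chi_k(X_k^2-X_k^1)\\
&+\pa_kf(X')-\chi_k\pa_kf(X^2)-(1-\chi_k)\pa_kf(X^1).
\end{aligned}
\end{equation}
Given a product set $\cQ$ of cells, let $\chi^\cQ$ vanish outside the sites of $\cQ$. On these sites it equals $1$ during the times of $\cQ$ and decreases linearly to $0$ within one unit of time.

A cell $(k,i)$ is a \emph{junction} if, on $B(k,2)\times[-i-1,-i]$, the function $\chi^\cQ$ is neither identically $0$ nor identically $1$. Off the junctions, $v'_k$ equals $v^1_k$ or $v^2_k$. On a junction,
\begin{equation}\label{junction}
|v_k'|^2\le C\Big(|v_k^1|^2+|v_k^2|^2+\sum_{l\in B(k,2)}|X_l^1-X_l^2|^2\Big).
\end{equation}

\medskip\noindent{\bf The optimal control is negligible on free cells}

\begin{proposition}\label{small}
If $a_0$ is free, then $e(a_0)+y(a_0)=O(h^\infty)$, uniformly over all problems.
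\end{proposition}

\begin{proof}
All the cells below lie in $\cQ(a_0,\mathsf w/2)$.

\emph{Step 1: $e(a)\le C$.} Let $\beta=-\nabla f(X)+v$ be the total drift, and let $U=\frac12\sum_{k\in\Lambda'}(|\pa_kf|^2-h\pa_k^2f)$. By It\^o's formula, the cost of any admissible process equals
$$\E\Big[\int_{-t}^0\big(\tfrac12|\beta|^2+U(X)\big)\,ds+f(X(0))\Big]-f(x).$$
Changing one coordinate changes $U$ and $f$ by at most $C$.

Let $a=(k,i)$. Let $\phi(s)\in[0,1]$ be $1$-Lipschitz, equal to $1$ on $[-i-1,-i]$, and equal to $0$ at distance $1$ from this interval. Replace the single coordinate $X_k$ by $X_k-\phi^2Y_k$. The new process is admissible. Let $\tilde\beta$ be the drift of $\tilde X$. By convexity, the new drift satisfies
$$|\beta_k'|^2\le(1-\phi^2)|\beta_k|^2+2\phi^2|\tilde\beta_k|^2+8\dot\phi^2Y_k^2 .$$
Optimality then gives $\E\int\phi^2|\beta_k|^2\le C$. This bound does not depend on $E$.

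\emph{Step 2: the control dominates the deviation.} We claim that
\begin{equation}\label{poincare}
y(a)\le h^{-2}\,e\big(\cQ(a,1/h)\big)+O(h^\infty).
\end{equation}
Clip the coordinates of $X$ to $[-\eta,\eta]$, and let $\bar H\ge c_0$ be the mean of $\Hess f$ between $\tilde X$ and the clipped configuration. Then
$$\dot Y_l=-(\bar HY)_l+v_l-\tilde v_l+O\Big(\sum_{l'\in B(l,2)}\mathbf 1_{|X_{l'}|>\eta}\Big).$$
We apply (F1) to $Y\mathbf 1_{B(k,L^2)}$, with a weight centered at $k$ and $\alpha$ a small constant. Gronwall's lemma gives
$$\E|Y_k(s)|^2\le C\int_{s-L^2}^s\sum_{l\in B(k,L^2+2)}\E\big[|v_l|^2+|\tilde v_l|^2+\mathbf 1_{|X_l|>\eta}\big]+O(h^\infty).$$
Proposition~\ref{erode} bounds the last term in the bracket, and \eqref{poincare} follows.

\emph{Step 3: a Caccioppoli inequality.} Write $\cQ_\rho=\cQ(a_0,\rho)$. Splice $X^1=X$ and $X^2=\tilde X$ with $\chi^{\cQ_\rho}$. The result is admissible because $a_0$ is free. By \eqref{var} and \eqref{junction},
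$$e(\cQ_{\rho-2})\le C\,(e+y)(\cQ_{\rho+4}\setminus\cQ_{\rho-4})+O(h^\infty).$$
A ball of radius $1/h$ has at most $Ch^{-n-1}$ cells. So \eqref{poincare} gives
$$e(\cQ_{\rho-2/h})\le h^{-n-4}\big[e(\cQ_{\rho+2/h})-e(\cQ_{\rho-2/h})\big]+O(h^\infty).$$

\emph{Step 4: hole-filling.} The last inequality implies
$$e(\cQ_{\rho-2/h})\le\big(1-\tfrac12h^{n+4}\big)\,e(\cQ_{\rho+2/h})+O(h^\infty).$$
We iterate it $\lfloor h^{-n-5}\rfloor$ times, starting from $\rho=3/h$. The radius stays below $\mathsf w/2$, and Step 1 bounds the last term of the iteration by $C\mathsf w^{n+1}$. Thus
$$e(\cQ_{1/h})\le Ce^{-c/h}\mathsf w^{n+1}+O(h^\infty)=O(h^\infty).$$
The bound on $y(a_0)$ follows from \eqref{poincare}.
\end{proof}

\noindent{\bf Exchanging two optimal processes}

\begin{proof}[End of the proof of Theorem~\ref{th1}]
Consider two triples $(\Lambda^i,x^i,t^i)$, $i=1,2$, as in the theorem. Let $\mathcal C_i(E)$ be their costs, and let $\mathcal C_i$ be their costs without final constraint. Let $X^1$ be optimal for the first triple with the constraint $E$. Let $X^2$ be optimal for the second triple without constraint. Set
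$$\cQ=\{(k,i):d(k,S)\le2\mathsf w,\ i\le2\mathsf w\},\qquad\chi=\chi^\cQ .$$
The process $\chi X^2+(1-\chi)X^1$ is admissible for the first triple without constraint. The process $\chi X^1+(1-\chi)X^2$ is admissible for the second triple with the constraint $E$, since $\chi=1$ on $S$ at time $0$.

Off the junctions, the two controls have only been exchanged. There are at most $C|S|\mathsf w^{n+1}$ cells within distance $2$ of a junction. They are free for both problems, because $h^{-K}\ge4\mathsf w$. We bound $|X^1-X^2|$ by $|X^1-\tilde X|+|X^2-\tilde X|$. Then \eqref{var}, \eqref{junction} and Proposition~\ref{small} give
$$\mathcal C_1+\mathcal C_2(E)\le\mathcal C_1(E)+\mathcal C_2+|S|\,O(h^\infty).$$
The same inequality holds with the indices exchanged. After division by $h$, the logarithms of the two conditional probabilities of $E$ differ by $|S|\,O(h^\infty)$. Taking $\Lambda^1=\Lambda$ and $t^1\to\infty$, we obtain \eqref{local} from \eqref{yaglom}.

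For the last assertion, take $S=\emptyset$, $\Lambda'=\Lambda$ and $t$ large. Propositions~\ref{erode} and~\ref{small} give $\P(|X_j(0)|\ge h^{1/9})=O(h^\infty)$, and we let $t\to\infty$.
\end{proof}

\subsection{Laplace estimates in polynomial dimension}\label{s4}

From now on $j$ is fixed, $T=h^{-K}$ and $\Lambda'=B(j,T)$. Thus $|\Lambda'|\le Ch^{-nK}$. All integrals and all the measures $m_F$ live on $\R^{\Lambda'}$, and we write $Z_0=Z_f$. Lemma~\ref{convex} and a union bound give
\begin{equation}\label{conc}
m_F\big(|x|_\infty>\sqrt hL\big)=O(h^\infty).
\end{equation}

\begin{lemma}\label{LD}
Let $g$ be a measurable function of at most two coordinates, with values in $[0,\infty]$. For every $\ve\in(0,1)$ and all $h\le h_\ve$,
$$\int_{\Omega'}e^{-\frac2h(f+g)}\le C_\ve Z_0\,e^{-\frac2hI},\qquad I=(1-\ve)\inf_{\overline\Omega}(f+g)-\ve .$$
\end{lemma}

\begin{proof}
Let $\sigma>0$ be small, $|\zeta|_\infty\le\sigma$, $x\in\Omega'$ and $Y=x-\zeta$. Taylor's formula gives
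\begin{align*}
f(\zeta+\sigma Y)&\le f(\zeta)+\sigma\nabla f(\zeta)\cdot Y+C\sigma^2|Y|^2,\\
f(x)&\ge f(\zeta)+\nabla f(\zeta)\cdot Y+f(Y)-C\sigma|Y|^2 .
\end{align*}
Define $Y'\in\overline\Omega$ by replacing $Y_l$ with $x_l$ whenever $g$ depends on the coordinate $l$ or $Y_l\notin[-a_l,b_l]$. At most $2+C|Y|^2$ coordinates change, each by at most $\sigma$. Also $|Y|^2\le C(1+|Y'|^2)$. By (a), for $\sigma$ small in terms of $\ve$,
$$f(Y)-C\sigma|Y|^2+g(x)\ge(1-\ve)f(Y')+g(Y')-\ve\ge I .$$
Therefore
$$f\big((1-\sigma)\zeta+\sigma x\big)\le(1-\sigma)f(\zeta)+\sigma\big(f(x)+g(x)-I\big).$$
Moreover $|(1-\sigma)\zeta+\sigma x|_\infty\le\eta/2$. The Pr\'ekopa--Leindler inequality \cite{BL} now yields
$$Z_0\ge\Big(\int_{|\zeta|_\infty\le\sigma}e^{-\frac2hf}\Big)^{1-\sigma}\Big(\int_{\Omega'}e^{-\frac2h(f+g-I)}\Big)^{\sigma}.$$
By \eqref{conc}, the first integral is at least $Z_0/2$.
\end{proof}

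\begin{lemma}\label{ratio}
Let $F$ be defined on $\R^\Lambda$ and satisfy the assumptions of Lemma~\ref{convex}, with $F(0)=0$. Assume that, on the cube, the derivatives $\pa_{k_1}\cdots\pa_{k_r}(F-f)$ with $r=2,3$ are bounded by $Ce^{-c\sum_id(j,k_i)}$. Then
$$\frac{Z_F}{Z_0}=\big(1+O(\sqrt h)\big)\sqrt{\frac{\det H_0}{\det\Hess F(0)}} .$$
The determinants are taken over all of $\Lambda$, and their ratio lies between two positive constants.
\end{lemma}

\begin{proof}
Let $F_u=f+u(F-f)$ and $H_u=\Hess F_u(0)$. By Lemma~\ref{convex},
$$\pa_u\ln Z_{F_u}=-\tfrac2h\,m_{F_u}(F-f)=-\tfrac12\tr\big[(H_1-H_0)|_{\Lambda'}(H_u|_{\Lambda'})^{-1}\big]+O(\sqrt h).$$
The entries of $H_1-H_0$ decay exponentially away from $j$. By (F2) and the resolvent identity, the trace is bounded, and it equals $\tr[(H_1-H_0)H_u^{-1}]+O(h^\infty)$. We integrate over $u\in[0,1]$.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}\label{s5}

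Assume first that $\Gamma$ satisfies \textbf{[H-Face]}, and write $\kappa=\kappa_h(\Gamma)$.

\medskip\noindent{\bf Geometry near $z$}

\noindent
By \eqref{face1} and (a), $f(z)\le C$ and $|z|\le C$. By \eqref{face2}, $z$ is at distance at least $c$ from $\Gamma'$. Hence $\pa_kf(z)=0$ for $k\ne j$, and the submatrix of $\Hess f(z)$ on $\Lambda\setminus\{j\}$ is at least $2c_0$.

By \eqref{face1}, $f(z)\le f(z\mathbf 1_{B(j,r)})$. With (a), this gives
$$c_0\sum_{d(j,k)>r}z_k^2\le C\sum_{|d(j,k)-r|\le2}z_k^2 .$$
Hole-filling yields $|z_k|\le Ce^{-cd(j,k)}$. In particular, freezing the sites outside $\Lambda'$ at $z$ instead of $0$ changes $f$ by $O(h^\infty)$. We use this freely in the integrals below.

In case (S), the other eigenvalues of $\Hess f(z)$ are at least $2c_0$, by interlacing. The eigenvalue equation and (F2) give $|\xi_k|\le C\xi_je^{-cd(j,k)}$. Hence $\xi_j\ge c$.

Let $A$ be a large constant, and decrease $\eta$ if necessary. In case (S), $|\pa_jf(x)|\le C|x-z|$, so \eqref{face1} gives
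\begin{equation}\label{umbS}
f(x)+\tfrac A2(x_j-z_j)^2\ge f(z)+c|x-z|^2\qquad(x\in\overline\Omega).
\end{equation}
In case (B), write $x=(b_j-y,x')$. Then
\begin{equation}\label{umbB}
f(x)+Ay\ge f(b_j,x')+y\ge f(z)+c_0|x'-z'|^2+y\qquad(x\in\overline\Omega).
\end{equation}
Lemma~\ref{ratio} applies to the functions
$$F(\zeta)=\begin{cases}
f(z+\zeta)-f(z)+\frac A2\zeta_j^2+\frac\mu2(\xi\cdot\zeta)^2&\text{in case (S)},\\
f(b_j,z'+\zeta')-f(z)+\frac12\zeta_j^2&\text{in case (B)}.
\end{cases}$$
In case (S) it also applies without the last term. Since $\Hess f(z)+\mu\xi\xi^T$ has kernel $\R\xi$,
\begin{equation}\label{dets}
\det\Hess F(0)=\begin{cases}A\,\xi_j^2\,\mu^{-1}|\det\Hess f(z)|&\text{in case (S)},\\ \det\Hess f|_\Gamma(z)&\text{in case (B)}.\end{cases}
\end{equation}
So the determinant ratios in \eqref{EK} lie between two positive constants. We call a quantity \emph{negligible} if it is $O(h^\infty)\kappa$.

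\medskip\noindent{\bf Reduction to the subsystem}

\noindent
We run the subsystem on $\Lambda'$ from the law $m_f$, and denote its law by $\P'$. Let $\rho_t=\P'(X_t\in\cdot\,,\tau>t)$. By reversibility,
\begin{equation}\label{rev}
\rho_t(dx)=Z_0^{-1}q_t(x)e^{-\frac2hf(x)}dx,\qquad q_t(x)=\E^{\Lambda'}_x\big[e^{-\frac2h\sum_k\varphi(X_k(t))};\tau>t\big]\in[0,1].
\end{equation}

Outside an event of probability $O(h^\infty)$, the increments of the $W_k$, $k\in\Lambda'$, over subintervals of $[0,2T]$ of length at most $1$ are bounded by $L$. All pathwise statements below are made outside this event. Subtract from $X$ the solution of $d\omega=-\omega\,ds+\sqrt h\,dW$, $\omega(0)=0$, which is $O(\sqrt hL)$. This turns \eqref{sde} into the gradient flow with a forcing of sup norm $O(\sqrt hL)$. By (F2) and Duhamel's formula, if $|X(s_0)|_\infty$ is less than a small constant, then
\begin{equation}\label{stable}
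|X(s)|_\infty\le Ce^{-c(s-s_0)}|X(s_0)|_\infty+C\sqrt hL\qquad(s_0\le s\le2T).
\end{equation}
With \eqref{conc}, this gives $\rho_t(\Omega')=1-O(h^\infty)$. Theorem~\ref{th1} is uniform in the initial point. So, for every nonnegative function $\theta$ of $x_j$,
\begin{equation}\label{compare}
\rho_t(\theta)=(1+O(h^\infty))\,\nu_h(\theta)\qquad(T\le t\le2T).
\end{equation}

For a test function $\theta$, Dynkin's formula reads
\begin{equation}\label{dynkin}
\E'[\theta(X_\tau);t_1<\tau\le t_2]+\rho_{t_2}(\theta)-\rho_{t_1}(\theta)=\int_{t_1}^{t_2}\rho_t(\cL\theta)\,dt .
\end{equation}
Take $\theta_\delta=(1-(b_j-x_j)/\delta)_+^2$, for which $\cL\theta_\delta=h\delta^{-2}\mathbf 1_{b_j-x_j<\delta}\,(1+O(\delta/h))$. We apply \eqref{dynkin}, and its analogue for the full system started from $\nu_h$, and let $\delta\to0$. The latter gives $k_h(\Gamma)=\lim h\delta^{-2}\nu_h(b_j-x_j<\delta)$. By \eqref{compare},
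\begin{equation}\label{flux}
\P'(T<\tau\le2T,\ X_\tau\in\Gamma)=(1+O(h^\infty))\,T\,k_h(\Gamma).
\end{equation}

\medskip\noindent{\bf The function $q_t$ near $z$}

\noindent
Set $\mathsf p=\pa_jf(z)$ and
$$\Psi(x)=\begin{cases}\sqrt{\frac\mu{\pi h}}\displaystyle\int_{\xi\cdot(x-z)}^\infty e^{-\mu u^2/h}du&\text{in case (S)},\\[3mm] 1-e^{-2\mathsf p(b_j-x_j)/h}&\text{in case (B)}.\end{cases}$$

\begin{lemma}\label{committor}
Let $T\le t\le2T$, and let $x\in\Omega'$ satisfy $|x_k-z_k|\le\sqrt hL$ for all $k\in\Lambda'$. Then $q_t(x)=\Psi(x)+O(\sqrt hL^5)$.
\end{lemma}

\begin{proof}
Compare $X$ with the solution started from $x\mathbf 1_{\Lambda'\setminus B(j,T/2)}$. By \eqref{stable} and (F3), the coordinates of $X$ within distance $2$ of $\Lambda\setminus\Lambda'$ remain $O(\sqrt hL)$ up to time $L^3$. Up to that time, $X-\omega$ therefore solves the gradient flow of the \emph{full} system with a forcing of sup norm $O(\sqrt hL)$. Suppose that $X$ comes close to $0$ before time $L^3$ without leaving $\Omega'$. Then \eqref{stable} gives $\tau>t$ and $\sum_k\varphi(X_k(t))=0$.

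\emph{Case (B).} Let $t_1=\sqrt hL^2$. Up to time $t_1$ we have $|X-z|_\infty\le C\sqrt hL^2$. So $b_j-X_j$ is a Brownian motion of variance $h$ with drift $\mathsf p+O(\sqrt hL^2)$. By comparison with constant drifts, it reaches $0$ before $t_1$ with probability $1-\Psi(x)+O(\sqrt hL^2)$. On bounded time intervals $|X-\gamma|_\infty\le C\sqrt hL$, while $\dist_\infty(\gamma,\Omega^c)\ge c_0t_1$ after time $t_1$. So, if $X$ survives until $t_1$, it comes close to $0$ in bounded time without leaving $\Omega'$.

\emph{Case (S).} Write $X-z=s\xi+Y$ with $s=\xi\cdot(X-z)$. By (F2), $z$ is a hyperbolic equilibrium for the sup norm, with uniform constants. Its local unstable manifold is a graph $Y=G(s)$, $|s|\le\eta'$, with $|G'(s)|_\infty\le C|s|$, see \cite[Chapter 5]{Hen}.

By invariance of this graph, $Y-G(s)$ solves the stable linear equation, up to a term $O(\eta')|Y-G(s)|_\infty$ and the forcing. Hence $|Y-G(s)|_\infty\le C\sqrt hL$ as long as $|s|\le\eta'$. Moreover, after subtracting $\omega$, one has $\dot s=\mu s+O(s^2+\sqrt hL)$.

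Once $|s|$ reaches $\sqrt hL^2$, it therefore reaches $\eta'$ within time $CL$, with the same sign. At that moment $X$ is within $C\sqrt hL$ of $\gamma^\pm(t_0)$, for some $|t_0|\le C$. By \textbf{[H-Face]} and Gronwall's lemma, $X$ leaves $\Omega'$ if $s>0$. If $s<0$, it comes close to $0$ without leaving $\Omega'$.

It remains to determine the sign. While $|s|\le\sqrt hL^2$,
$$ds=\big(\mu s+O(hL^4)\big)\,du+\sqrt h\,dW_\xi,\qquad W_\xi=\sum_{k\in\Lambda'}\xi_kW_k .$$
Let $\mathcal G=s(0)+\sqrt h\int_0^{L^2}e^{-\mu u}\,dW_\xi$. Until $|s|$ reaches $\sqrt hL^2$, and for $u\le L^2$,
$$s(u)=e^{\mu u}\big(\mathcal G+O(hL^4)\big)+O(\sqrt hL).$$
So, if $|\mathcal G|\ge hL^5$, then $|s|$ reaches $\sqrt hL^2$ before time $L^2$, with the sign of $\mathcal G$. The variable $\mathcal G$ is Gaussian with mean $s(0)$ and variance $\frac h{2\mu}(1+O(h^\infty))$. Hence $\P(\mathcal G<0)=\Psi(x)+O(h^\infty)$ and $\P(|\mathcal G|<hL^5)=O(\sqrt hL^5)$.
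\end{proof}

\noindent{\bf Computation of the rate}

\begin{proof}[End of the proof of Theorem~\ref{th2}]
We use \eqref{dynkin} with the following function of $x_j$:
\begin{align*}
\text{(S)}\quad&\theta=\sqrt{\tfrac A{\pi h}}\int_{-\infty}^{x_j}e^{-A(u-z_j)^2/h}du,&&g=\tfrac A2(z_j-x_j)_+^2,\\
\text{(B)}\quad&\theta=e^{-2A(b_j-x_j)/h},&&g=A(b_j-x_j).
\end{align*}
In both cases $\theta$, $|\theta'|$ and $|\theta''|$ are at most $Ch^{-2}e^{-2g/h}$. On $\Gamma$ we have $\theta=1-O(h^\infty)$. Also $\rho_0(\theta)\le e^{-cA/h}$, which is negligible for $A$ large.

\emph{Step 1: the other faces.} Take a face of $\Omega'$ other than $\Gamma$. Let $\psi\in[0,1]$ be a cutoff in the corresponding coordinate, equal to $1$ on that face and supported within distance $\eta$ of it. By \eqref{face2} and the bound on $\nabla f$, we have $f+g\ge f(z)+c_0/2$ on the support of $\psi$, for $A$ large and $\eta$ small. By \eqref{rev} and Lemma~\ref{LD}, $\rho_t(|\cL(\theta\psi)|)$ is negligible. Moreover $\rho_0(\theta\psi)=0$. We apply \eqref{dynkin} on $[0,2T]$ and sum over the faces. Thus $\E'[\theta(X_\tau);\tau\le2T,\ X_\tau\notin\Gamma]$ is negligible.

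\emph{Step 2: localization.} Consider the measure $Z_0^{-1}|\cL\theta|e^{-2f/h}dx$ on $\Omega'$. By \eqref{umbS}, \eqref{umbB} and Lemma~\ref{LD}, each set $\{|x_k-z_k|\ge\eta/4\}$ has negligible mass. On the remaining cube we use \eqref{conc} and Lemma~\ref{ratio}. They show that the set $\{\max_{k\in\Lambda'}|x_k-z_k|>\sqrt hL\}$ is negligible. In case (B), so is $\{b_j-x_j>hL^2\}$.

On what is left, in case (S), $|\cL\theta|\le CL\,e^{-A(x_j-z_j)^2/h}$. In case (B), $\cL\theta=\frac{2A}h(A-\pa_jf)\theta$. By Lemma~\ref{ratio}, the total mass is at most $CL\kappa$ in both cases. With Lemma~\ref{committor}, we obtain for $T\le t\le2T$
\begin{equation}\label{main}
\rho_t(\cL\theta)=Z_0^{-1}\int\Psi\,\cL\theta\,e^{-\frac2hf}+O(\sqrt hL^6)\,\kappa .
\end{equation}

\emph{Step 3: the main term.} In case (S), $\cL\theta\,e^{-2f/h}=\frac h2\pa_j(\theta'e^{-2f/h})$. We insert a cutoff in $x_j$ equal to $1$ for $|x_j-z_j|\le\eta/4$, and integrate by parts. Up to negligible terms, the first term on the right of \eqref{main} equals
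$$\frac h2\,\xi_j\sqrt{\frac\mu{\pi h}}\sqrt{\frac A{\pi h}}\ e^{-\frac2hf(z)}\,\frac{Z_F}{Z_0}.$$
By Lemma~\ref{ratio} and \eqref{dets}, this is $(1+O(\sqrt h))\kappa$.

In case (B), with $y=b_j-x_j$, the relevant region satisfies
$$\pa_jf=\mathsf p+O(\sqrt hL),\qquad f(x)=f(b_j,x')-\mathsf py+O(h^{3/2}L^3).$$
The integral in $y$ is
$$\int_0^\infty\big(1-e^{-2\mathsf py/h}\big)\,\frac{2A}h(A-\mathsf p)\,e^{-2(A-\mathsf p)y/h}\,dy=\mathsf p .$$
The integral in $x'$ is $(\pi h)^{-1/2}e^{-2f(z)/h}Z_F\,(1+O(h^\infty))$. By Lemma~\ref{ratio} and \eqref{dets}, the first term on the right of \eqref{main} is $(1+O(\sqrt hL^3))\kappa$.

\emph{Step 4: conclusion.} By \eqref{dynkin} on $[0,t]$ and Step 2, $\rho_t(\theta)\le CTL\kappa$ for $t\le2T$. So \eqref{compare} shows that $\rho_{2T}(\theta)-\rho_T(\theta)$ is negligible. Now \eqref{dynkin} on $[T,2T]$ and Steps 1 to 3 give
$$\P'(T<\tau\le2T,\ X_\tau\in\Gamma)=T\kappa\,\big(1+O(\sqrt hL^6)\big).$$
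Together with \eqref{flux}, this proves \eqref{rates}.

Finally, let $\Gamma$ be an arbitrary face. The proof of \eqref{flux} did not use \textbf{[H-Face]}. Take $\theta$ and $g$ as in case (B). For $A$ large, $\inf(f+g)=\min_\Gamma f\le C$. Then \eqref{dynkin} on $[0,2T]$, \eqref{rev} and Lemma~\ref{LD} give the announced upper bound on $k_h(\Gamma)$.
\end{proof}

\end{document}
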